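\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{question}[thmintro]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Spaces of partially commuting elements]{A deformation retraction for spaces of partially commuting elements in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florentino and Lawton conjectured that the character variety of a right-angled Artin group in a complex reductive group deformation retracts onto the character variety in a maximal compact subgroup. We show that this holds for all reductive groups if and only if the defining graph is weakly chordal. The same criterion governs the spaces of homomorphisms, and the generators may have finite order. In particular, the conjecture fails for the pentagon and $GL_3(\C)$. The obstruction is split off from the first stratum of Miller's eigenvalue filtration.
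\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $G$ be a complex reductive group, not necessarily connected, and let $K\subseteq G$ be a maximal compact subgroup. Pettet and Souto \cite{PS} proved that the space of commuting $n$-tuples in $G$ deformation retracts onto the space of commuting $n$-tuples in $K$. In this paper we ask what happens when only some pairs of entries are required to commute.

Let $\Gamma$ be a finite simple graph with vertex set $V$. For each $v\in V$ fix a non-trivial cyclic group $A_v$ with generator $v$. Let $A=A_\Gamma$ be the quotient of the free product of the $A_v$ in which adjacent vertices commute. If all $A_v$ are infinite, then $A$ is a right-angled Artin group. If all have order two, it is a right-angled Coxeter group. We consider the inclusions
\[
\Hom(A,K)\subseteq \Hom(A,G),\qquad X(A,K)\subseteq X(A,G),
\]
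where $X(A,K)=\Hom(A,K)/K$ and $X(A,G)=\Hom(A,G)\git G$. All spaces carry the classical topology.

A finitely generated group $A$ is called \emph{flawed} if $X(A,K)$ is a strong deformation retract of $X(A,G)$ for every $G$. Florentino and Lawton conjectured that right-angled Artin groups, with or without torsion, are flawed; see \cite{FL2,FL3}.

A \emph{hole} in a graph is an induced cycle of length at least five. An \emph{antihole} is a hole in the complementary graph. A graph with neither is called \emph{weakly chordal} \cite{Hayward}.

\begin{thmintro}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item The graph $\Gamma$ is weakly chordal.
\item For every $G$, the space $\Hom(A_\Gamma,K)$ is a $K$-equivariant strong deformation retract of $\Hom(A_\Gamma,G)$.
\item The group $A_\Gamma$ is flawed.
\end{enumerate}
\end{thmintro}

Weakly chordal graphs include all forests, all chordal graphs and their complements, and all graphs built from points by disjoint unions and joins. Thus the theorem gives the retraction for every product of finitely generated free groups, for example. On the other hand, the proportion of graphs on $m$ labelled vertices that are weakly chordal tends to zero, so the conjecture fails for almost every graph.

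To our knowledge, the groups previously shown to be flawed are free groups \cite{FL1}, abelian groups \cite{FL2}, nilpotent groups \cite{Bergeron}, and the examples of \cite{FL3}. The last comprise free products of nilpotent groups, right-angled Artin groups of stars, and certain direct products with finite groups. The retraction of $\Hom(A,G)$ itself is proved for abelian groups in \cite{PS} and for nilpotent groups in \cite{Bergeron}.

The failure of the retraction is visible in rational cohomology.

\begin{thmintro}\label{thm:B}
Suppose that $\Gamma$ has a hole and $n=3$, or that $\Gamma$ has an antihole on $k$ vertices and $n=k-2$. Then neither of the inclusions
\[
\Hom(A_\Gamma,U(n))\subseteq \Hom(A_\Gamma,GL_n(\C)),\qquad X(A_\Gamma,U(n))\subseteq X(A_\Gamma,GL_n(\C))
\]
induces an isomorphism in rational cohomology.
\end{thmintro}

For the right-angled Artin group of the pentagon, the proof produces a non-zero class in $H^7(X(A,GL_3(\C));\Q)$ that vanishes on $X(A,U(3))$.

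Our starting point is the method of Adem, G\'omez and Gritschacher \cite{AGG}, who extend Miller's splitting of $U(n)$ \cite{Miller} to commuting tuples. They filter by the multiplicity of the eigenvalue $1$ and describe each stratum by a variety of commuting data. They then split off the stratum using a section that comes from a torus of eigenvalues. We apply this pattern to partially commuting tuples, on the stratum where every generator has an eigenvalue of multiplicity $n-1$. There the commuting data are rank one idempotents, and the complex and unitary configurations can be compared by hand. For the positive half of Theorem \ref{thm:A} we also begin by fixing eigenvalues. We then fix the conjugacy classes of larger and larger sets of generators, using bending deformations in the sense of Johnson and Millson \cite{JM}.

Theorem \ref{thm:A} concerns all $G$ at once. We leave open the finer problem for a single group.

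\begin{question}
For which $G$ is $X(A_\Gamma,K)$ a deformation retract of $X(A_\Gamma,G)$ for every $\Gamma$?
\end{question}

\subsection{Organisation of the paper}

Section \ref{sec:graphs} reviews weakly chordal graphs and proves the combinatorial lemma that we need. The retraction is constructed in Section \ref{sec:retraction}. In Section \ref{sec:stratum} we describe the first stratum of the eigenvalue filtration and show how to split off classes supported on it. Section \ref{sec:negative} contains the proof of Theorem \ref{thm:B}. Together with Corollary \ref{cor:retraction}, this proves Theorem \ref{thm:A}. Facts about orbits of reductive groups are collected in Appendix \ref{sec:orbits}.

\section{Weakly chordal graphs}\label{sec:graphs}

We write $\overline{\Gamma}$ for the complement of $\Gamma$, and $\Gamma[W]$ for the subgraph induced on $W\subseteq V$. The set of neighbours of $v$ is $\lk(v)$. A \emph{two-pair} is a pair of non-adjacent vertices such that every induced path between them has exactly two edges.

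\begin{theorem}[\cite{HHM,SS}]
A weakly chordal graph that is not complete contains a two-pair. Joining a two-pair by an edge gives another weakly chordal graph.
\end{theorem}

For weakly chordal $\Gamma$ we can therefore fix a sequence
\begin{equation}\label{eq:sequence}
\Gamma=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_r
\end{equation}
of graphs on $V$, in which $\Gamma_r$ is complete and $\Gamma_{i+1}$ is obtained by joining a two-pair of $\Gamma_i$. The added edges will not represent commutation relations. For this reason we need part (2) of the next lemma, which refers back to the original graph.

\begin{lemma}\label{lem:graph}
Let $x,y$ be the two-pair joined in $\Gamma_{i+1}$, and let $N$ be the set of their common neighbours in $\Gamma_i$.
\begin{enumerate}
\item There are sets $V_x\ni x$ and $V_y\ni y$ with $V_x\cup V_y=V$ and $V_x\cap V_y=N$, such that every clique of $\Gamma_i$ lies in $V_x$ or in $V_y$.
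\item There is a partition $N\cup\{x,y\}=W\sqcup S$ with $x,y\in W$, such that $W$ is a clique of $\Gamma_{i+1}$ and every vertex of $S$ is adjacent in $\Gamma$ to every vertex of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest path from $x$ to $y$ in $\Gamma_i$ avoiding $N$ would be induced and have at least three edges. So $N$ separates $x$ from $y$. If $D$ is the component of $x$ in $\Gamma_i[V\setminus N]$, then $V_x=D\cup N$ and $V_y=V\setminus D$ satisfy (1).

For (2), let $W$ be the component of $x$ in $\overline{\Gamma}[N\cup\{x,y\}]$, and let $S$ consist of the remaining vertices of $N$. Then $y\in W$, and $S$ has the required property. The edge $e=xy$ is a whole component of $\overline{\Gamma}_i[W]$. We must show that this graph has no other edge.

Suppose that $f$ is another edge. Then $e$ and $f$ lie in one component of $\overline{\Gamma}_0[W]$, but in different components of $\overline{\Gamma}_i[W]$. Let $j<i$ be the last index for which they lie in one component of $\overline{\Gamma}_j[W]$. The edge $x'y'$ that is deleted next is a bridge of $\overline{\Gamma}_j[W]$, with $e$ on one side and $f$ on the other. Each side is connected and has at least two vertices. Hence there is an induced path $a,x',y',b$ in $\overline{\Gamma}_j$. But then $x',b,a,y'$ is an induced path in $\Gamma_j$, although $x',y'$ is a two-pair of $\Gamma_j$. This is a contradiction.
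\end{proof}

\section{The deformation retraction}\label{sec:retraction}

We view $\Hom(A,G)$ as a subset of $G^V$. The group $G$ acts on tuples by conjugation, and $\theta$ denotes the Cartan involution with fixed group $K$. For $Z\subseteq G^V$ put $Z_K=Z\cap K^V$. We call $Z$ \emph{good} if $Z_K\to Z$ is a weak homotopy equivalence.

\subsection{Sketch of idea}

Suppose that the restriction of $\rho\in\Hom(A,G)$ to a set $W$ of generators can be moved freely, as long as it continues to commute with some other set $S$. We show that goodness can then be tested one conjugacy class of $\rho|_W$ at a time, and that only classes meeting $K^W$ matter. This applies first to single vertices, and afterwards to the sets $W$ of Lemma \ref{lem:graph}. At the end of the sequence (\ref{eq:sequence}) only finitely many orbits remain.

\subsection{Statement and corollaries}

\begin{theorem}\label{thm:good}
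If $\Gamma$ is weakly chordal, then $\Hom(A_\Gamma,G)$ is good for every complex reductive group $G$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first record the consequences.

\begin{corollary}\label{cor:retraction}
In Theorem \ref{thm:A}, (1) implies (2) and (2) implies (3).
\end{corollary}

\begin{proof}
Let $H\subseteq K$ be a closed subgroup. The centraliser $C_G(H)$ is reductive with maximal compact subgroup $C_K(H)$, and
\[
\Hom(A,G)^H=\Hom(A,C_G(H)).
\]
By Theorem \ref{thm:good}, the inclusion $\Hom(A,K)\subseteq\Hom(A,G)$ is a weak equivalence on all fixed point sets. A pair of real algebraic $K$-varieties is a $K$-CW pair \cite{ParkSuh}, so the equivariant Whitehead theorem gives (2).

By Kempf--Ness theory, the map $\Hom(A,G)/K\to X(A,G)$ is a homotopy equivalence \cite{Schwarz}. Thus (2) implies that $X(A,K)\subseteq X(A,G)$ is a homotopy equivalence. This is a closed semialgebraic pair, hence triangulable, and (3) follows.
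\end{proof}

\subsection{Flexible sets of vertices}

\begin{definition}
Let $Z\subseteq\Hom(A,G)$ be closed and $G$-invariant. A set $W\subseteq V$ is \emph{flexible} in $Z$ if the following data exist.
\begin{enumerate}
\item A smooth closed $G$-subvariety $Y\subseteq G^W$ containing $\rho|_W$ for all $\rho\in Z$, such that $Y_K=Y\cap K^W$ is a submanifold onto which $Y$ has a smooth $K$-equivariant strong deformation retraction.
\item A set $S\subseteq V\setminus W$ such that $\rho(S)$ commutes with $\rho(W)$ for all $\rho\in Z$.
\item A lifting rule. Given $\rho\in Z$ and a $C^1$ path $\tau_t$ in $Y$ that starts at $\rho|_W$ and is fixed by $\rho(S)$, it provides a path $\rho_t$ in $Z$ with
\[
\rho_0=\rho,\qquad \rho_t|_W=\tau_t,\qquad \rho_t|_S=\rho|_S .
\]
The rule is continuous for the $C^1$ topology on the paths $\tau_t$. It lifts constant paths to constant paths. If $\rho\in Z_K$ and $\tau_t$ lies in $Y_K$, then $\rho_t$ lies in $Z_K$.
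\end{enumerate}
\end{definition}

For $B\subseteq Y$ write $Z|B=\{\rho\in Z\mid \rho|_W\in B\}$.

\begin{proposition}\label{prop:flexible}
Let $W$ be flexible in $Z$. If $Z|G\tau$ is good for every $\tau\in Y_K$, then $Z$ is good.
\end{proposition}

We use the following consequence of \cite[Theorem 6]{McCord}. A map of spaces over a base is a weak equivalence if it is one over each member of a basis of open sets of the base.

\begin{proof}
Consider the intermediate space
\[
Z^*=\{\rho\in Z\mid \theta\rho(S)\text{ commutes with }\rho(W)\}.
\]
If the stabiliser $G_\tau$ of $\tau\in Y$ is $\theta$-stable, then $Z^*|K\tau=Z|K\tau$. This applies to all $\tau\in Y_K$. We will show that each inclusion in the chain
\[
Z_K\subseteq Z|Y_K\subseteq Z^*\subseteq Z
\]
is a weak equivalence. We begin with two observations.

First, let $h$ be a smooth strong deformation retraction of an invariant submanifold $B\subseteq Y$ onto $B'$. If $h$ is $G$-equivariant, then the path $h_t(\rho|_W)$ is fixed by everything that fixes $\rho|_W$. So $h$ lifts to a strong deformation retraction of $Z|B$ onto $Z|B'$ that preserves $Z^*$.

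If $h$ is only $K$-equivariant, it still lifts to a strong deformation retraction of $Z^*|B$ onto $Z^*|B'$. Indeed, for $\rho\in Z^*|B$ let $H$ be the Zariski closure of the group generated by $\rho(S)$ and $\theta\rho(S)$. It fixes $\rho|_W$, so $H\cap K$ fixes the path $h_t(\rho|_W)$. Since $H$ is $\theta$-stable, $H\cap K$ is Zariski dense in $H$. Hence $H$ fixes the path, which is what we need.

Second, suppose that $G_\tau$ is $\theta$-stable. Then
\begin{equation}\label{eq:orbit}
Z|K\tau\longrightarrow Z|G\tau\quad\text{is a weak equivalence.}
\end{equation}
This is because it is a map of bundles with the same fibre $Z|\{\tau\}$, and it covers the homotopy equivalence $K\tau\to G\tau$ of (O1) in the appendix.

\emph{The inclusion $Z^*\subseteq Z$.} We work over $Y\git G$. Each point of this base is represented by a closed orbit $G\tau$, and we may take $G_\tau$ to be $\theta$-stable. By (O3), the point has arbitrarily small neighbourhoods whose preimages $B\subseteq Y$ retract $G$-equivariantly onto $G\tau$. Lifting this retraction reduces the inclusion $Z^*|B\subseteq Z|B$ to $Z^*|G\tau\subseteq Z|G\tau$. Lifting the $K$-equivariant retraction of $G\tau$ onto $K\tau$ shows that $Z^*|G\tau$ retracts onto $Z^*|K\tau=Z|K\tau$. Now apply (\ref{eq:orbit}).

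\emph{The inclusion $Z|Y_K\subseteq Z^*$.} Lift the $K$-equivariant retraction of $Y$ onto $Y_K$.

\emph{The inclusion $Z_K\subseteq Z|Y_K$.} We work over $Y_K/K$. A basis of open sets is given by the invariant tubular neighbourhoods $B\subseteq Y_K$ of the orbits $K\tau$. The radial retraction of $B$ lifts to $Z|B=Z^*|B$, and the lift preserves $Z_K$. It remains to consider the first map in
\[
Z_K|K\tau\longrightarrow Z|K\tau\longrightarrow Z|G\tau .
\]
By (O2) we have $Z_K|K\tau=(Z|G\tau)_K$, so the composite is a weak equivalence by hypothesis. The second map is one by (\ref{eq:orbit}). Hence so is the first.
\end{proof}

\subsection{Proof of Theorem \ref{thm:good}}\label{sec:proof}

A \emph{constraint} on a set $Q\subseteq V$ is a condition $\rho|_Q\in G\sigma$, where $\sigma\in K^Q$. A finite family $\mathcal C$ of constraints defines a closed $G$-invariant subset $Z(\mathcal C)\subseteq\Hom(A,G)$.

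We say that $Q$ is \emph{rigid} on $Z$ if the tuples $\rho|_Q$, for $\rho\in Z$, lie in finitely many $G$-orbits of points of $K^Q$. Subsets of rigid sets are rigid. By Lemma \ref{lem:commuting}, the union of two disjoint rigid sets is rigid, provided that every vertex of one is adjacent in $\Gamma$ to every vertex of the other.

\begin{lemma}\label{lem:induction}
Let $0\le i\le r$. Suppose that every constraint in $\mathcal C$ is on a clique of $\Gamma_i$, and that every clique of $\Gamma_i$ is rigid on $Z=Z(\mathcal C)$. Then $Z$ is good.
\end{lemma}

\begin{proof}
We use downward induction on $i$. If $i=r$, then $Z$ is a finite union of closed orbits $G\sigma$ with $\sigma\in K^V$. It is good by (O1) and (O2).

Let $i<r$, and take $x,y,V_x,V_y,W,S$ from Lemma \ref{lem:graph}. The sets $W_x=W\setminus\{y\}$ and $W_y=W\setminus\{x\}$ are cliques of $\Gamma_i$, so they are rigid. Hence $Z$ is a finite disjoint union of open and closed pieces, each obtained by adding two constraints
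\[
\rho|_{W_x}\in G\sigma_x,\qquad \rho|_{W_y}\in G\sigma_y .
\]
We may assume that $Z$ is one non-empty piece. Let $Y\subseteq G^W$ be defined by these two conditions. By Lemma \ref{lem:fibreproduct}, it has the properties required in the definition of flexibility.

To construct the lifting rule, let $\rho\in Z$ and let $\tau_t$ be a path from $\rho|_W$ that is fixed by $\rho(S)$. Apply Lemma \ref{lem:transport} to the paths $\tau_t|_{W_x}$ and $\tau_t|_{W_y}$. It gives paths $g_t$ and $g'_t$ in $G$ that centralise $\rho(S)$ and satisfy
\[
\tau_t|_{W_x}=g_t\cdot\rho|_{W_x},\qquad \tau_t|_{W_y}=g'_t\cdot\rho|_{W_y}.
\]
Define
\[
\rho_t(v)=\begin{cases} g_t\,\rho(v)\,g_t^{-1} & \text{if } v\in V_x,\\ g'_t\,\rho(v)\,(g'_t)^{-1} & \text{if } v\in V_y.\end{cases}
\]
The overlap $V_x\cap V_y$ is the union of $S$ and $W\setminus\{x,y\}$. Both formulas give $\rho(v)$ on the first set and $\tau_t(v)$ on the second, so $\rho_t$ is well defined. Every relation of $A$ and every constraint involves only a clique of $\Gamma_i$, and such a clique lies in $V_x$ or $V_y$. Therefore $\rho_t\in Z$. The remaining requirements follow from Lemma \ref{lem:transport}, so $W$ is flexible.

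For $\tau\in Y_K$, the space $Z|G\tau$ is obtained by adding a constraint on $W$, which is a clique of $\Gamma_{i+1}$. Any clique $Q$ of $\Gamma_{i+1}$ that is not a clique of $\Gamma_i$ contains $x$ and $y$, and so lies in $W\cup S$. On $Z|G\tau$ the set $Q\cap W$ is rigid, and so is the clique $Q\cap S$ of $\Gamma_i$. By Lemma \ref{lem:graph}(2) their union $Q$ is rigid. Thus $Z|G\tau$ is good by induction, and Proposition \ref{prop:flexible} applies.
\end{proof}

To finish the proof, list the vertices as $v_1,\dots,v_m$. We show by downward induction on $j$ that $Z(\mathcal C)$ is good whenever $\mathcal C$ consists of one constraint on each of $\{v_1\},\dots,\{v_j\}$. The case $j=0$ is the theorem.

If $j=m$, then every clique of $\Gamma$ is rigid, and Lemma \ref{lem:induction} applies with $i=0$. If $j<m$, put $v=v_{j+1}$ and
\[
W=\{v\},\qquad S=\lk(v),\qquad Y=\Hom(A_v,G).
\]
Either $Y=G$, which retracts onto $K$ by polar decomposition, or $Y$ is a finite union of conjugacy classes of elements of $K$. Paths are lifted by changing only $\rho(v)$. So $W$ is flexible, and Proposition \ref{prop:flexible} completes the induction. \qed

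\section{The first stratum of the eigenvalue filtration}\label{sec:stratum}

From now until the end of Section \ref{sec:negative}, we take $G=GL_n(\C)$ and $K=U(n)$ with $n\ge3$. We write $X=X(A,G)$ and $X_K=X(A,K)$. Cohomology has rational coefficients.

\subsection{Rank one idempotents}

The first stratum of Miller's filtration consists of the unitary matrices $1+(\lambda-1)e$, where $e$ is a projection of rank one and $\lambda\ne1$. This leads us to the following space.

Let $P=P(\Gamma)$ be the GIT quotient by $G$ of the variety of tuples $(e_v)_{v\in V}$ of rank one idempotents such that $e_ue_v=e_ve_u=0$ whenever $u$ and $v$ are adjacent. Let $P_K\subseteq P$ be the image of the Hermitian tuples.

The reflections $1-2e_v$ define a representation of the right-angled Coxeter group of $\Gamma$. In this way $P$ is an open and closed subset of the character variety of that group, and $P_K$ is its unitary part. By Corollary \ref{cor:retraction},
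\begin{equation}\label{eq:Pgood}
H^*(P(\Gamma),P_K(\Gamma))=0\quad\text{if $\Gamma$ is weakly chordal.}
\end{equation}

Write $e_v=w_v\otimes f_v$ for a vector $w_v$ and a linear form $f_v$. The \emph{Gram matrix} $M_{uv}=f_u(w_v)$ has unit diagonal and rank at most $n$, and it vanishes on the edges of $\Gamma$. By the first fundamental theorem for $GL_n$, the space $P$ is the GIT quotient of the variety of such matrices under conjugation by diagonal matrices. Its coordinate ring is generated by the functions
\[
\tr(e_{v_1}\cdots e_{v_m})=M_{v_1v_2}M_{v_2v_3}\cdots M_{v_mv_1}.
\]
The subspace $P_K$ is the image of the positive semidefinite Hermitian matrices.

The \emph{support} of $M$ is the directed graph with an arrow $u\to v$ whenever $M_{uv}\neq0$. The orbit of $M$ is closed if and only if every arrow lies on a directed cycle. On the open set where the support is strongly connected, the GIT quotient is the orbit space.

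\begin{definition}
A tuple $(e_v)$ is \emph{regular} if it acts irreducibly on $\C^n$ and, for each $v$, the $e_u$ with $u\in\lk(v)$ act irreducibly on $\ker e_v$. Regular tuples define an open subset $P^\circ\subseteq P$.
\end{definition}

\begin{lemma}\label{lem:regular}
Suppose that $M$ has rank $n$ and strongly connected support. Suppose also that, for each $v$, the principal block of $M$ on $\lk(v)$ has rank $n-1$ and strongly connected support. Then $[M]\in P^\circ$.
\end{lemma}

\begin{proof}
The $w_u$ span $\C^n$, and the $f_u$ have no common kernel. So a non-zero invariant subspace contains some $w_u$. By strong connectivity it contains all of them. The same argument applies to $\ker e_v$ and the indices $u\in\lk(v)$.
\end{proof}

\subsection{Splitting off the stratum}

\begin{proposition}\label{prop:splitting}
Let $F\subseteq P^\circ\setminus P_K$ be closed in $P$. If the map $H^*(P,P\setminus F)\to H^*(P,P_K)$ is non-zero, then $H^*(X,X_K)\neq0$.
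\end{proposition}

\begin{proof}
Put $L_v=\Hom(A_v,\C^\times)\subseteq\C^\times$, and let
\[
L=\prod_v L_v,\qquad L^*=\prod_v(L_v\setminus\{1\}),\qquad L_K=L\cap (S^1)^V.
\]
Define $\mu\colon P\times L\times L\to X$ by sending $([e],\lambda,z)$ to the class of the representation
\begin{equation}\label{eq:mu}
\rho(v)=z_v\bigl(1+(\lambda_v-1)e_v\bigr).
\end{equation}
This map is continuous, because traces of words in the $\rho(v)^{\pm1}$ are regular functions on the source. It sends $P_K\times L_K\times L_K$ into $X_K$.

\emph{The stratum is open.} We claim that the representations (\ref{eq:mu}) with $e$ regular and $\lambda\in L^*$ form an open subset of $\Hom(A,G)$. Let $\rho'$ be close to such a representation. Then $\rho'(v)$ has a simple eigenvalue close to $z_v\lambda_v$, and its spectral idempotent $e'_v$ is close to $e_v$.

The matrices $\rho'(u)$ with $u\in\lk(v)$ commute with $\rho'(v)$, so they preserve $\ker e'_v$. They act irreducibly there, since irreducibility is an open condition. By Schur's lemma, $\rho'(v)$ is scalar on $\ker e'_v$. For adjacent $u$ and $v$, the idempotent $e'_ue'_v=e'_ve'_u$ is close to zero and hence zero. So $\rho'$ again has the form (\ref{eq:mu}), which proves the claim.

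These representations are irreducible, and $e,\lambda,z$ are continuous functions of $\rho$ because $n\geq3$. Therefore $\mu$ maps $P^\circ\times L^*\times L$ homeomorphically onto an open set $X^\circ\subseteq X$, and this product is the whole preimage of $X^\circ$.

\emph{A closed support.} Let $E_v\subseteq L_v\setminus\{1\}$ be the negative real axis if $A_v$ is infinite, and a single point otherwise. Put $E=\prod_v E_v$ and
\[
F'=\mu(F\times E\times L)\subseteq X^\circ .
\]
The set $F'$ misses $X_K$, because the spectral idempotents of a unitary representation are Hermitian.

It is also closed in $X$. Consider a sequence in $F'$ that converges in $X$. The eigenvalues of each generator converge to non-zero limits. After passing to a subsequence, $z$ converges in $L$ and $\lambda$ converges in $E$. In particular $\lambda_v-1$ stays away from zero. Solving (\ref{eq:mu}) for $e_v$, we see that the traces of all words in the $e_v$ converge. So $[e]$ converges in $P$, and its limit lies in $F$.

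\emph{The splitting.} By excision, $\mu$ induces an isomorphism
\[
H^*(X,X\setminus F')\cong H^*\bigl((P,P\setminus F)\times(L,L\setminus E)\times L\bigr).
\]
Choose $\xi\in H^*(P,P\setminus F)$ with non-zero image in $H^*(P,P_K)$. Let $\nu\in H^*(L,L\setminus E)$ be the Thom class of $E$. Its restriction to $L_K$ is non-zero.

Let $\xi'\in H^*(X,X\setminus F')$ correspond to $\xi\times\nu\times1$. Restrict $\xi'$ to the pair $(X,X_K)$, and pull it back along
\[
\mu\colon (P,P_K)\times L_K\times L_K\longrightarrow (X,X_K).
\]
The result is the product of the restrictions of $\xi$, $\nu$ and $1$. It is non-zero by the K\"unneth theorem.
\end{proof}

The same argument shows that if $\xi$ has non-zero image in $H^*(P)$, then $\xi'$ gives a non-zero class in $H^*(X)$ that vanishes on $X_K$.

\section{Holes, antiholes and a negative result}\label{sec:negative}

We now verify the hypothesis of Proposition \ref{prop:splitting} for the minimal graphs that are not weakly chordal. Throughout, $V=\Z/k$ with $k\geq5$.

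\subsection{Holes}

Let $\Gamma$ be the $k$-cycle and let $n=3$. Suppose that $w_1,\dots,w_k\in\C^3$ are vectors of which any three cyclically consecutive ones are independent. They determine a point of $P$, by letting $f_i$ be the form with
\[
f_i(w_{i\pm1})=0,\qquad f_i(w_i)=1 .
\]
Call $(w_i)$ \emph{convex} if the $w_i$ are real and the determinants $\det(w_a,w_b,w_c)$, for $1\le a<b<c\le k$, are non-zero and of one sign. The $w_i$ are then the vertices of a convex polygon in $\R P^2$, in cyclic order. Let $F\subseteq P$ be the set of points obtained from convex tuples.

The Gram matrices that occur are Cartan matrices of reflection groups in the sense of Vinberg \cite{Vinberg}. The closedness in the next lemma is familiar from the theory of convex projective orbifolds \cite{CG}. We give a direct proof.

\begin{lemma}\label{lem:convex}
The set $F$ is closed in $P$ and is contained in $P^\circ\setminus P_K$.
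\end{lemma}

\begin{proof}
For a convex tuple, the line $f_i=0$ cuts off the triangle with vertices $i-1,i,i+1$ from the polygon. If $i\neq j$ are not adjacent, then the triangles at $i$ and $j$ have disjoint interiors. So no positive combination of $w_i$ and $w_j$ has both $f_i>0$ and $f_j>0$. We conclude that
\begin{equation}\label{eq:signs}
M_{ij}<0\quad\text{and}\quad M_{ij}M_{ji}\ge1\qquad\text{for all non-adjacent } i\ne j.
\end{equation}

We claim that any three columns of a real Gram matrix satisfying (\ref{eq:signs}) are independent. Consider a real linear relation among the columns, with non-zero coefficients indexed by a set $J$, where $1\le|J|\le3$. If both signs occur, then one sign occurs at a single index $a$, and row $a$ gives a contradiction. If only one sign occurs, then the rows outside $J$ show that every vertex outside $J$ is adjacent to every vertex of $J$. This is impossible in a cycle of length at least five. The claim follows, and by transposition it also holds for rows.

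Let $M$ come from a convex tuple. Its support is strongly connected, because $\overline\Gamma$ is connected. By the claim, the principal block on $\{i-1,i,i+1\}$ is non-singular. Hence so is the block on $\lk(i)=\{i-1,i+1\}$, and its off-diagonal entries are non-zero. Lemma \ref{lem:regular} gives $[M]\in P^\circ$. Moreover,
\[
\tr(e_{i-1}e_{i+1})=M_{i-1,i+1}M_{i+1,i-1}>1 .
\]
This trace is at most $1$ for Hermitian projections of rank one, so $[M]\notin P_K$.

Finally, take a sequence in $F$ that converges in $P$. Rescale the $w_i$ by positive numbers so that $M_{ij}=M_{ji}$ along a fixed spanning tree of $\overline\Gamma$. The entries on the tree are then bounded, and they are at most $-1$. Any other entry, multiplied by the entries along a path in the tree, is a coordinate function on $P$. So all entries are bounded, and a subsequence of the Gram matrices converges.

The limit satisfies (\ref{eq:signs}) and has rank at most three. By the claim, its $3\times3$ minors are non-zero. The minors taken from the first three rows are limits of minors that share a sign, so they share a sign as well. Thus the limit comes from a convex tuple.
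\end{proof}

\begin{lemma}\label{lem:hole}
The map $H^{2k-8}(P,P\setminus F)\to H^{2k-8}(P)$ is non-zero.
\end{lemma}

\begin{proof}
Let $\Omega$ be the space of projective equivalence classes of $k$-tuples in $\C P^2$ for which none of the following triples is collinear:
\begin{align*}
&(1,2,j) &&\text{for } 3\le j\le k,\\
&(1,j,j+1) &&\text{for } 3\le j\le k-1,\\
&(j,j+1,j+2) &&\text{for } 2\le j\le k-2 .
\end{align*}
This list contains all cyclically consecutive triples, so there is a map $\varphi\colon\Omega\to P$.

Place the points $1$ and $2$ at infinity, in the horizontal and vertical directions respectively. The remaining points form a broken line in $\C^2$. Write its edge from $j$ to $j+1$ as $d_j(s_j,1)$, and scale the axes so that $d_3=s_3=1$. The coordinates
\[
d_4,\dots,d_{k-1},\qquad s_4-s_3,\ \dots,\ s_{k-1}-s_{k-2}
\]
identify $\Omega$ with $(\C^\times)^{2k-8}$. The convex tuples form the positive orthant $\Omega_+=\R_{>0}^{2k-8}$.

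Let $O\subseteq P$ be the open set of classes of matrices that have strongly connected support and in which any three columns are independent. Such a matrix is determined up to diagonal conjugation by the projective configuration of its columns. Hence $\varphi$ restricts to a homeomorphism $\varphi^{-1}(O)\to O$. Since $F=\varphi(\Omega_+)$ is contained in $O$, excision gives an isomorphism
\[
\varphi^*\colon H^*(P,P\setminus F)\longrightarrow H^*(\Omega,\Omega\setminus\Omega_+).
\]
The Thom class of $\Omega_+$ has non-zero image in $H^{2k-8}(\Omega)$, because the compact torus meets $\Omega_+$ transversally in one point.
\end{proof}

As $F$ misses $P_K$, Proposition \ref{prop:splitting} applies. If all $A_v$ are infinite, we obtain a non-zero class in $H^{3k-8}(X)$ that vanishes on $X_K$. For $k=5$ this is the class mentioned in the introduction.

\subsection{Antiholes}

Let $\overline\Gamma$ be the $k$-cycle and let $n=k-2$. The Gram matrices are now cyclic tridiagonal matrices whose kernel has dimension at least two. A vector $x$ lies in the kernel if and only if
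\begin{equation}\label{eq:recurrence}
M_{i,i-1}x_{i-1}+x_i+M_{i,i+1}x_{i+1}=0\qquad\text{for all } i\in\Z/k.
\end{equation}
Let $P^\times\subseteq P$ be the open set on which all products $M_{i,i+1}M_{i+1,i}$ are non-zero. Put $\partial=P\setminus P^\times$, and write $P_K^\times$ and $\partial_K$ for the intersections with $P_K$.

\begin{lemma}\label{lem:boundary}
We have $H^*(\partial,\partial_K)=0$.
\end{lemma}

\begin{proof}
Represent a point of $\partial$ by a matrix $M$ with closed orbit, and suppose that $M_{i+1,i}=0$. If $M_{i,i+1}\ne0$, then this arrow lies on a directed cycle, which must run around the whole $k$-cycle. So all $M_{j,j+1}$ are non-zero, and (\ref{eq:recurrence}) is a second order recurrence. Its monodromy has determinant $\prod_j M_{j,j-1}/M_{j,j+1}=0$. Hence $\ker M$ has dimension at most one, a contradiction. The same argument applies with the two directions exchanged, so $M_{i,i+1}$ and $M_{i+1,i}$ vanish together.

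It follows that $\partial$ is the union of the closed subvarieties $P(\Gamma\cup\{i,i+1\})$, obtained by adding one edge to $\Gamma$. Every intersection of these has the form $P(\Gamma')$, where $\overline{\Gamma'}$ is a disjoint union of paths, and it meets $P_K$ in $P_K(\Gamma')$. Such a graph $\Gamma'$ is weakly chordal. The lemma follows from (\ref{eq:Pgood}) and the Mayer--Vietoris sequence.
\end{proof}

\begin{lemma}\label{lem:euler}
We have $P^\times\subseteq P^\circ$, and
\[
\chi(P^\times)=(-1)^{k-1}\Bigl\lfloor\frac{k-1}{2}\Bigr\rfloor,\qquad \chi_c(P^\times_K)=(-1)^{k-1}.
\]
\end{lemma}

\begin{proof}
On $P^\times$, a solution of (\ref{eq:recurrence}) is determined by any two consecutive entries. So $\ker M$ has dimension exactly two. Let $\kappa_i$ be the $i$-th coordinate function on $\ker M$. Then $\kappa_i$ and $\kappa_{i+1}$ are independent. By (\ref{eq:recurrence}), so are $\kappa_{i-1}$ and $\kappa_{i+1}$. Conversely, vectors $\kappa_i\in\C^2$ with these two properties determine $M$ through (\ref{eq:recurrence}). Therefore
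\begin{equation}\label{eq:configuration}
P^\times\cong\{z\in(\C P^1)^k\mid z_i\ne z_{i+1},\ z_i\neq z_{i+2}\text{ for all }i\}/PGL_2(\C).
\end{equation}

The set $\lk(i)=\{i+2,\dots,i-2\}$ has $n-1$ elements, and the block of $M$ on it has strongly connected support. A kernel vector of this block, extended by zero at $i+1$ and $i-1$, solves the recurrence along the path from $i+1$ to $i-1$. It is thus the restriction of an element of $\ker M$ killed by $\kappa_{i+1}$ and $\kappa_{i-1}$, and so it is zero. Lemma \ref{lem:regular} gives $P^\times\subseteq P^\circ$.

Let $p(t)$ be the chromatic polynomial counting the cyclic sequences of length $k$ in $t$ colours in which entries at distance one or two differ. The bundle in (\ref{eq:configuration}) is trivial, since $z_1,z_2,z_3$ are distinct. Inclusion--exclusion over the diagonals shows that the Hodge--Deligne polynomial of $P^\times$ is $p(q+1)/(q^3-q)$. Setting $q=1$ gives $\chi(P^\times)=p'(2)/2$.

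The sequences counted by $p(t)$ are the closed non-backtracking walks in the complete graph on $t$ vertices. Ihara's formula \cite{Bass} gives, with $s=t-2$,
\[
p(t)=s^k+1+(s+1)(\alpha^k+\beta^k)+\tfrac12(s+2)(s-1)\bigl(1+(-1)^k\bigr),
\]
where $\alpha$ and $\beta$ are the roots of $x^2+x+s$. We have $\alpha^k+\beta^k=(-1)^k(1-ks)+O(s^2)$. Hence $p'(2)$ equals $k-1$ for odd $k$ and $2-k$ for even $k$, as required.

A point of $P_K^\times$ is given by the Gram matrix of unit vectors $u_1,\dots,u_k\in\C^{k-2}$, taken up to phases. Since $\kappa_{k-1}$ and $\kappa_k$ are independent, $u_1,\dots,u_{k-2}$ is a basis. Its Gram matrix $M'$ is tridiagonal and positive definite, and we may choose the phases so that the entries next to the diagonal are positive. The orthogonality relations force $u_{k-1}$ and $u_k$ to be proportional to the last and the first vector of the dual basis.

Conversely, every such $M'$ gives a point of $P_K^\times$ in this way. Indeed, the corner entry of $(M')^{-1}$ is non-zero, so $u_{k-1}$ and $u_k$ are not orthogonal. Thus $P_K^\times$ is homeomorphic to a non-empty open convex subset of $\R^{k-3}$.
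\end{proof}

The Euler characteristic is additive for complex varieties, and $P_K$ is compact. The two lemmas therefore give
\[
\chi(P)-\chi(P_K)=\chi(P^\times)-\chi_c(P_K^\times)=(-1)^{k-1}\Bigl\lfloor\frac{k-3}{2}\Bigr\rfloor\ne0 .
\]
So $H^*(P,P_K)\neq0$. By Lemma \ref{lem:boundary}, the restriction $H^*(P,\partial\cup P_K)\to H^*(P,P_K)$ is an isomorphism. Let $F$ be the complement of an open regular neighbourhood of $\partial\cup P_K$ in a triangulation of $P$. Then $F\subseteq P^\circ\setminus P_K$, and $F$ satisfies the hypothesis of Proposition \ref{prop:splitting}.

\subsection{Proof of Theorem \ref{thm:B}}

Let $\Gamma'\subseteq\Gamma$ be the given hole or antihole. We have shown that $H^*(X,X_K)\ne0$ for the group $A_{\Gamma'}$. This group is a retract of $A_\Gamma$, so the same holds for $A_\Gamma$.

Now suppose that $\Hom(A,U(n))\subseteq\Hom(A,GL_n(\C))$ induces an isomorphism in rational cohomology. By the localisation theorem for circle actions, so does the inclusion of the fixed point sets of any circle in $U(n)$. This gives the corresponding isomorphism for $GL_m(\C)\times GL_{n-m}(\C)$, and hence for $GL_m(\C)$, for all $m\le n$.

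The centraliser of a closed subgroup of $U(n)$ is a product of such groups. So the inclusion is a rational cohomology isomorphism on all fixed point sets, and therefore on orbit spaces. As $\Hom(A,G)/K\simeq X$, we obtain $H^*(X,X_K)=0$. This is a contradiction. \qed

\appendix

\section{Orbits of reductive groups}\label{sec:orbits}

Here $G$ is again an arbitrary complex reductive group, and $\mathfrak g$ and $\mathfrak k$ are the Lie algebras of $G$ and $K$. Fix a $K$-invariant inner product on $\mathfrak k$. We use three standard facts.

\begin{enumerate}
\item[(O1)] A $\theta$-stable algebraic subgroup $H\subseteq G$ is the complexification of $H_K=H\cap K$, and every reductive subgroup is conjugate to a $\theta$-stable one. Put $\mathfrak q=i(\operatorname{Lie}H_K)^\perp$. Then $(k,\xi,h)\mapsto k\exp(\xi)h$ induces a diffeomorphism $K\times_{H_K}(\mathfrak q\times H)\cong G$ \cite{Mostow}. Scaling $\xi$ gives a smooth $K$-equivariant strong deformation retraction of $G/H$ onto $K/H_K$.
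\item[(O2)] For $\sigma\in K^Q$, the orbit $G\sigma\subseteq G^Q$ is closed, its stabiliser $G_\sigma$ is $\theta$-stable, and $G\sigma\cap K^Q=K\sigma$.
\item[(O3)] Let $G\tau$ be a closed orbit in a smooth affine $G$-variety $Y$. Then $G_\tau$ is reductive. By the slice theorem \cite{Luna,Snow}, a saturated neighbourhood of $G\tau$ is equivariantly biholomorphic to a saturated neighbourhood of the zero section in $G\times_{G_\tau}T$, where $T$ is the normal representation. Let $p_1,\dots,p_m$ be homogeneous generators of $\C[T]^{G_\tau}$ of positive degree. The conditions $|p_j|<\varepsilon$ define a neighbourhood basis of $[\tau]$ in $Y\git G$. Scaling $T$ retracts the preimage of each of these neighbourhoods smoothly and $G$-equivariantly onto $G\tau$.
\end{enumerate}

\begin{lemma}\label{lem:transport}
Let $\sigma\in K^Q$. To each $C^1$ path $\sigma_t$ in $G\sigma$ one can continuously assign a path $g_t$ in $G$ with $g_0=1$ and $\sigma_t=g_t\cdot\sigma_0$. The path $g_t$ commutes with every element of $G$ that fixes all $\sigma_t$. It is constant if $\sigma_t$ is constant, and it lies in $K$ if $\sigma_t$ lies in $K^Q$.
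\end{lemma}

\begin{proof}
Extend the inner product to a complex bilinear form on $\mathfrak g$. This form is $G$-invariant. By (O2), it is non-degenerate on the Lie algebra of the stabiliser of each point of $G\sigma$. Hence there is a unique $\xi_t\in(\operatorname{Lie}G_{\sigma_t})^\perp$ whose infinitesimal action at $\sigma_t$ is $\dot\sigma_t$.

Solve $\dot g_t=\xi_tg_t$ with $g_0=1$. By uniqueness, $\xi_t$ is fixed by every element that fixes the path, and $\xi_t\in\mathfrak k$ if the path lies in $K\sigma$. The assertions follow.
\end{proof}

\begin{lemma}\label{lem:commuting}
Let $\sigma\in K^Q$ and $\sigma'\in K^{Q'}$. The pairs in $G\sigma\times G\sigma'$ whose two members commute entrywise form finitely many $G$-orbits. Each of these orbits contains a point of $K^Q\times K^{Q'}$.
\end{lemma}

\begin{proof}
We may conjugate so that the first member is $\sigma$. Let $H\subseteq K$ be the closed subgroup generated by its entries. The second member then lies in the smooth variety $(G\sigma')^H$, which has finitely many components.

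Since $H$ is compact, the tangent space of this variety at a point $\tau$ is the image of $\mathfrak g^H$ in $\mathfrak g/\operatorname{Lie}G_\tau$. So the orbits of $C_G(H)=G_\sigma$ on it are open, and each is a union of components. By (O1), the variety $(G\sigma')^H$ deformation retracts onto $(K\sigma')^H$. Hence every component meets $K\sigma'$.
\end{proof}

\begin{lemma}\label{lem:fibreproduct}
Let $W=Q_1\cup Q_2$, and let $\sigma_j\in K^{Q_j}$ for $j=1,2$. Put
\[
Y=\{\tau\in G^W\mid \tau|_{Q_1}\in G\sigma_1,\ \tau|_{Q_2}\in G\sigma_2\}.
\]
Then $Y$ is a smooth closed subvariety of $G^W$, and $Y\cap K^W$ is a submanifold onto which $Y$ has a smooth $K$-equivariant strong deformation retraction.
\end{lemma}

\begin{proof}
The set $Y$ is closed by (O2), and we may assume that it is non-empty. Again by (O2), we can conjugate $\sigma_2$ by an element of $K$ so that $\sigma_1$ and $\sigma_2$ agree on $Q_1\cap Q_2$. Let $H$ be the stabiliser of the common restriction, and let $H_j=G_{\sigma_j}\subseteq H$. By (O1),
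\[
Y\cong G\times_H(H/H_1\times H/H_2)\cong K\times_{H_K}(\mathfrak q\times H/H_1\times H/H_2).
\]
Contract $\mathfrak q$ linearly, and apply the $H_K$-equivariant retraction of (O1) to each $H/H_j$. The image is
\[
K\times_{H_K}\bigl(H_K/(H_1)_K\times H_K/(H_2)_K\bigr),
\]
which equals $Y\cap K^W$ by (O2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} A. Adem, J. M. G\'omez and S. Gritschacher, \emph{A stable splitting for spaces of commuting elements in unitary groups}, arXiv preprint, 2024.

\bibitem{Bass} H. Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat. J. Math. 3 (1992).

\bibitem{Bergeron} M. Bergeron, \emph{The topology of nilpotent representations in reductive groups and their maximal compact subgroups}, Geom. Topol. 19 (2015).

\bibitem{CG} S. Choi and W. M. Goldman, \emph{The deformation spaces of convex $\R P^2$-structures on $2$-orbifolds}, Amer. J. Math. 127 (2005).

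\bibitem{FL1} C. Florentino and S. Lawton, \emph{The topology of moduli spaces of free group representations}, Math. Ann. 345 (2009).

\bibitem{FL2} C. Florentino and S. Lawton, \emph{Topology of character varieties of Abelian groups}, Topology Appl. 173 (2014).

\bibitem{FL3} C. Florentino and S. Lawton, \emph{Flawed groups and the topology of character varieties}, Topology Appl. 341 (2024).

\bibitem{Hayward} R. B. Hayward, \emph{Weakly triangulated graphs}, J. Combin. Theory Ser. B 39 (1985).

\bibitem{HHM} R. B. Hayward, C. T. Ho\`ang and F. Maffray, \emph{Optimizing weakly triangulated graphs}, Graphs Combin. 5 (1989).

\bibitem{JM} D. Johnson and J. J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Birkh\"auser, 1987.

\bibitem{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem{McCord} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966).

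\bibitem{Miller} H. Miller, \emph{Stable splittings of Stiefel manifolds}, Topology 24 (1985).

\bibitem{Mostow} G. D. Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. 77 (1955).

\bibitem{ParkSuh} D. H. Park and D. Y. Suh, \emph{Equivariant semi-algebraic triangulation of real algebraic $G$-varieties}, Kyushu J. Math. 50 (1996).

\bibitem{PS} A. Pettet and J. Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. 17 (2013).

\bibitem{Schwarz} G. W. Schwarz, \emph{The topology of algebraic quotients}, in: Topological methods in algebraic transformation groups, Birkh\"auser, 1989.

\bibitem{Snow} D. M. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982).

\bibitem{SS} J. Spinrad and R. Sritharan, \emph{Algorithms for weakly triangulated graphs}, Discrete Appl. Math. 59 (1995).

\bibitem{Vinberg} \`E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971).

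\end{thebibliography}

\end{document}
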